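\documentclass[letterpaper,oneside,reqno]{amsart}
\usepackage{mathtools,amsthm,amsfonts,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\rank}{\operatorname{rank}}

\title[Rank Drop and Double Sixes by Interpolation]{Rank Drop in Face-Splitting Matrix Products:\\ The Double Six by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connelly, Agarwal, Ergur and Thomas showed that, for six pairs
$(x_i,y_i)\in\PP^2\times\PP^2$ in general position, the matrix $Z_6$ with rows
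$x_i^\top\otimes y_i^\top$ drops rank exactly when the $x_i$ and the $y_i$ are
obtained by contracting the two halves of a double six on a cubic surface. The
surface then consists of the singular matrices in the null space of $Z_6$. We
give a short proof, based on a formula for these matrices that comes from
Lagrange interpolation of quadratic forms. It uses no computer algebra, no free
resolutions and none of the theory of the $27$ lines.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following question, in which $\otimes$ is the Kronecker
product and the ground field is $\CC$.

\begin{prob}\label{prob:main}
For which pairs $(x_1,y_1),\dots,(x_k,y_k)\in\PP^2\times\PP^2$ are the rows of
\[
Z_k=\begin{bmatrix}x_1^\top\otimes y_1^\top\\ \vdots\\ x_k^\top\otimes y_k^\top\end{bmatrix}
\]
linearly dependent?
\end{prob}

The question arises in computer vision. A null vector of $Z_k$ is a $3\times3$
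matrix $M$ with $y_i^\top Mx_i=0$ for all $i$. Those of rank two are the
candidates for the \emph{fundamental matrix} of two cameras that see the same
$k$ world points at the $x_i$ and at the $y_i$. If $Z_7$ drops rank, then the
problem of recovering this matrix from seven pairs is ill-posed.

Connelly, Agarwal, Ergur and Thomas \cite{CAET} study Problem~\ref{prob:main}
for $k\le6$. Their central theorem \cite[Theorem~6.10]{CAET} answers it for six
pairs in general position, in terms of cubic surfaces. Our purpose is to give a
simpler proof of that theorem. Their other results, on $k\le5$ and on bracket
equations, are neither used nor reproved here.

\subsection{Related Work}

The proof in \cite{CAET} has four ingredients: the classification of rank drop
for $k\le5$, obtained in Macaulay2; a sixth pair determined by five, obtained
from the degree of the Segre variety; a rational formula for the $y_i$ in terms
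of the $x_i$, checked in Macaulay2; and the theory of the $27$ lines and of the
determinantal representations of a cubic surface. The cubic surface of five pairs
and its double six appear earlier in the work of Pryhuber, Sinn and Thomas
\cite{PST}.

A second proof can be assembled from the classical literature. A dependence among
the rows of $Z_6$ with no zero coefficient says, by definition, that the two
sextuples are \emph{associated}, or \emph{Gale dual}. For six points in the plane
this notion goes back to Sturm and Rosanes; see \cite[\S1]{EP} for the history
and \cite{Coble,DO} for the theory. One can then combine three theorems.
\begin{enumerate}
\item The cubics through six points in general position embed the blow up as a
cubic surface \cite[\S V.4]{Hartshorne}.
\item The Hilbert--Burch resolution of the six points gives a determinantal
representation of this surface, whose right and left kernels contract the two
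halves of a double six \cite[\S\S0.2--0.4]{DK}, \cite[\S9.3]{Dolgachev}.
\item The two resulting sextuples are associated. This is due to Coble. Eisenbud
and Popescu derive it from a relation between the canonical modules of Gale dual
sets \cite[\S5 and Example~5.12]{EP}, and they treat determinantal sets of points
in general in \cite[\S6]{EP}.
\end{enumerate}
A recent account of this correspondence, again through the Hilbert--Burch
theorem, is given by Sherratt \cite{Sherratt}.

From these sources we take two ideas: to read rank drop as association, and to
contract the lines by taking kernels. We assume none of the theorems (1)--(3).
Their work is done by the formula
\[
y_i^\top F(u)=q_i(u)\,(u\times x_i)^\top,\qquad i=1,\dots,6,
\]
where $q_i=0$ is the conic through the five points $x_j$ with $j\neq i$. It
defines a matrix $F(u)$ in the null space of $Z_6$ whose kernel is $u$. Since $u$
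can be read off from $F(u)$, the blow up is embedded without any need to separate
points and tangent vectors. Since the formula displays the factor $q_i$, the
incidences of the double six reduce to $q_j(x_i)=\delta_{ij}$. Products of $q_i$
with lines through $x_i$ are familiar from the classical description of
tritangent planes (see \cite[\S0.10]{DK}). Our contribution is to arrange them
into $F$ and to base the proof on it.

\subsection*{Summary of results and organization of the paper}

Section~\ref{sec:input} contains the standard linear algebra of association, with
proofs. Section~\ref{sec:six} states and proves {\bf Theorem~\ref{thm:main}},
which is the theorem of \cite{CAET}. The formula is established in
{\bf Lemma~\ref{lem:formula}}, and {\bf Lemma~\ref{lem:surface}} uses it to
identify the cubic surface. This gives the forward direction. The reverse
direction follows because both conditions in the theorem determine the $y_i$ from
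the $x_i$ up to homography ({\bf Corollary~\ref{cor:partner}} and
{\bf Lemma~\ref{lem:rigid}}).

\subsection*{A note about prerequisites}

We quote three textbook facts: a blow up is the closure of a graph, the
intersection numbers on a blown up plane, and adjunction for a surface in
$\PP^3$. They are stated in Appendix~\ref{sec:facts}.

\section{Preprocessing the input}\label{sec:input}

We represent points of $\PP^2$ by column vectors, and write $X$ and $Y$ for the
$6\times3$ matrices with rows $x_i^\top$ and $y_i^\top$. Six points are in
{\bf linearly general position} if any three of their vectors are independent.
They are in {\bf general position} if, in addition, no conic contains all six.

\begin{lem}\label{lem:gale}
Let $\{x_i\}$ and $\{y_i\}$ each be in linearly general position. Then
$\rank(Z_6)\ge5$, with equality if and only if the vectors $y_i$ can be rescaled
so that the columns of $Y$ form a basis of $\ker X^\top$.
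\end{lem}

\begin{proof}
A relation among the rows of $Z_6$ is an identity
$\sum_i\lambda_ix_iy_i^\top=0$. Suppose that one coefficient vanishes, say
$\lambda_6$. Multiplying on the right by the cross product $y_4\times y_5$ gives
\[
\sum_{i=1}^3\lambda_i\det(y_i,y_4,y_5)\,x_i=0,
\]
so $\lambda_1=\lambda_2=\lambda_3=0$. Using $y_1\times y_2$ instead gives
$\lambda_4=\lambda_5=0$. Hence any five rows are independent, and a nontrivial
relation has six nonzero coefficients. After absorbing these into the $y_i$, the
relation reads $X^\top Y=0$. As $X$ and $Y$ have rank $3$, this equation says
precisely that the columns of $Y$ form a basis of $\ker X^\top$.
\end{proof}

\begin{cor}\label{cor:partner}
Let $\{x_i\}$ be in linearly general position.
\begin{enumerate}
\item The sextuples $\{y_i\}$ in linearly general position for which $Z_6$ is
rank deficient form exactly one orbit under homographies.
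\item If $\{x_i\}$ is in general position, then so are these sextuples.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Choose $Y$ so that its columns form a basis of $\ker X^\top$. If three of its
rows annihilated a vector $b\ne0$, then $Yb$ would be a nontrivial relation among
the three $x_i$ with the other indices. So the rows of $Y$ are in linearly
general position. The other choices are the matrices $YH^\top$ with $H$
invertible, and Lemma~\ref{lem:gale} gives the claim.

(2) If the $y_i$ lie on a conic, then the six matrices $y_iy_i^\top$ lie in a
hyperplane of the $6$-dimensional space of symmetric matrices, and are dependent.
Thus the pairs $(y_i,y_i)$ drop rank, as do the pairs $(y_i,x_i)$. By (1) a
homography takes the $y_i$ to the $x_i$, so the $x_i$ also lie on a conic.
\end{proof}

\section{$k=6$}\label{sec:six}

View $\PP^8$ as the space of nonzero $3\times3$ matrices up to scale, and put
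\[
\N(Z_6)=\{M\in\PP^8: y_i^\top Mx_i=0\text{ for all }i\},\qquad
\D=\{M\in\PP^8:\det M=0\}.
\]

\begin{defn}
Lines $\ell_1,\dots,\ell_6,\ell_1',\dots,\ell_6'$ in $\PP^3$ form a
{\bf Schl\"afli double six} if the $\ell_i$ are pairwise disjoint, the $\ell_j'$
are pairwise disjoint, and $\ell_i\cap\ell_j'$ is empty exactly when $i=j$.
\end{defn}

\begin{thm}[{\cite[Theorem~6.10]{CAET}}]\label{thm:main}
Let $x_1,\dots,x_6$ and $y_1,\dots,y_6$ each be in general position. The
following are equivalent.
\begin{enumerate}
\item $Z_6$ is rank deficient.
\item There is a smooth cubic surface $\mathcal S\subset\PP^3$ with morphisms
$\pi,\pi':\mathcal S\to\PP^2$ that are the blow ups at $\{x_i\}$ and at $\{y_i\}$
respectively, such that the curves $\ell_i=\pi^{-1}(x_i)$ and
$\ell_j'=(\pi')^{-1}(y_j)$ form a Schl\"afli double six.
\end{enumerate}
In this case $\N(Z_6)\cong\PP^3$, and $S=\N(Z_6)\cap\D$ is such a surface, with
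$\pi(M)=\ker M$ and $\pi'(M)=\ker M^\top$. Every surface $\mathcal S$ as in
\textup{(2)} is projectively equivalent to $S$.
\end{thm}

In \cite{CAET} it is also assumed that no five of the pairs are related by a
homography. We will not need this assumption.

\subsection{A formula for the singular matrices}

Throughout this subsection and the next, both sextuples are in general position
and $Z_6$ is rank deficient. By Lemma~\ref{lem:gale} we have
$\N(Z_6)\cong\PP^3$, and we may fix representatives for which the columns of $Y$
form a basis of $\ker X^\top$.

No conic contains all the $x_i$, so evaluation at these six vectors is an
isomorphism from the space of ternary quadratic forms to $\CC^6$. Let
$q_1,\dots,q_6$ be the basis of quadratic forms with $q_j(x_i)=\delta_{ij}$.
Every quadratic form $f$ then satisfies Lagrange's formula
\begin{equation}\label{eq:lagrange}
f(u)=\sum_{i=1}^6q_i(u)f(x_i).
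\end{equation}
The curve $C_j=\{q_j=0\}$ is the unique conic through the five points $x_i$ with
$i\ne j$.

\begin{lem}\label{lem:formula}
There is a $3\times3$ matrix $F(u)$ of cubic forms such that
\begin{equation}\label{eq:formula}
y_i^\top F(u)=q_i(u)\,(u\times x_i)^\top\qquad\text{for }i=1,\dots,6.
\end{equation}
Its entries vanish simultaneously only at $x_1,\dots,x_6$, and they generate the
maximal ideal at each of these points. For every other $u\in\PP^2$ we have
$F(u)\in\N(Z_6)$ and $F(u)u=0$.
\end{lem}

\begin{proof}
Let $R(u)$ be the $6\times3$ matrix whose rows are the right-hand sides of
\eqref{eq:formula}. For fixed $u$, the entries of $z(u\times z)^\top$ are
quadratic forms in $z$. Applying \eqref{eq:lagrange} to them gives
\[
X^\top R(u)=\sum_{i=1}^6q_i(u)\,x_i(u\times x_i)^\top=u(u\times u)^\top=0.
\]
So the columns of $R(u)$ lie in the column space of $Y$. If $L$ is a left inverse
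of $Y$, then $F=LR$ satisfies $YF=R$, which is \eqref{eq:formula}. We have
$F(u)u=LR(u)u=0$, and $y_i^\top F(u)x_i=0$ by \eqref{eq:formula}.

Since $F=LR$ and $R=YF$, the entries of $F$ and of $R$ generate the same ideal.
If $u$ is not one of the six points, then every $u\times x_i$ is nonzero and so
is some $q_i(u)$, whence $R(u)\ne0$. At $u=x_j$ all rows of $R$ vanish. Near that
point $q_j$ is a unit, and the entries of $u\times x_j$ span the linear forms
vanishing at $x_j$. Thus row $j$ generates the maximal ideal there.
\end{proof}

\begin{ex}
Let $x_1,x_2,x_3$ and $y_4,y_5,y_6$ both be the standard basis, and take
\begin{align*}
x_4&=(1,1,1), & x_5&=(1,2,3), & x_6&=(1,-1,2),\\
y_1&=-(1,1,1), & y_2&=-(1,2,-1), & y_3&=-(1,3,2).
\end{align*}
Then $X^\top Y=0$, and the rows of $F(u)$ are $q_i(u)(u\times x_i)^\top$ for
$i=4,5,6$, where
\[
\begin{bmatrix}q_4\\q_5\\q_6\end{bmatrix}
=\frac1{13}\begin{bmatrix}-7&2&18\\3&1&-4\\-1&4&-3\end{bmatrix}
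\begin{bmatrix}u_2u_3\\u_1u_3\\u_1u_2\end{bmatrix}.
\qquad\text{For instance,}\quad
F(1,1,0)=\frac2{13}\begin{bmatrix}9&-9&0\\-6&6&-2\\-3&3&3\end{bmatrix}.
\]
This matrix has kernel $(1,1,0)$ and satisfies all six equations
$y_i^\top Mx_i=0$.
\end{ex}

\subsection{From rank drop to a double six}

\begin{lem}\label{lem:surface}
The determinant on $\N(Z_6)$ is the equation of a smooth cubic surface $S$. Every
matrix in $S$ has rank two, and $\pi(M)=\ker M$ is the blow up of $\PP^2$ at
$x_1,\dots,x_6$.
\end{lem}

\begin{proof}
Let $S$ be the set of singular matrices in $\N(Z_6)$, with its reduced structure.
A rank one matrix $ab^\top\in S$ would satisfy $(y_i^\top a)(b^\top x_i)=0$ for
all six $i$, although each factor vanishes for at most two. So every $M\in S$ has
rank two, and its kernel is spanned by any nonzero column of its adjugate. Hence
$\pi:S\to\PP^2$ is a morphism. Its graph
\[
G=\{(u,M)\in\PP^2\times\N(Z_6):Mu=0\}
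\]
is closed and projects isomorphically onto $S$.

Let $\Gamma$ be the closure of the graph of $u\mapsto F(u)$. By
Lemma~\ref{lem:formula} and Fact~\ref{fact:graph}, $\Gamma$ is the blow up of
$\PP^2$ at the $x_i$. Moreover $\Gamma\subseteq G$, because $F(u)u=0$. Therefore
$\Gamma$ projects isomorphically onto a smooth irreducible surface
$S_0\subseteq S$, on which $\pi$ is the blow up morphism. In the notation of the
appendix, the degree of $S_0$ is $(3h-\sum_ie_i)^2=9-6=3$.

If the determinant vanished on all of $\N(Z_6)$, then $\pi$ would be a
nonconstant morphism $\PP^3\to\PP^2$. There is none, since three forms of
positive degree on $\PP^3$ have a common zero. So the determinant is a nonzero
cubic form that vanishes on the cubic surface $S_0$. It is therefore the equation
of $S_0$, and $S=S_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (forward direction)]
Exchanging the $x_i$ with the $y_i$ transposes the matrices in $\N(Z_6)$. So
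Lemma~\ref{lem:surface} also shows that $\pi'(M)=\ker M^\top$ is the blow up at
$y_1,\dots,y_6$. The exceptional curves
\[
\ell_i=\{M\in\N(Z_6):Mx_i=0\},\qquad
\ell_j'=\{M\in\N(Z_6):y_j^\top M=0\}
\]
are linear spaces, hence lines. The lines in each family are disjoint, being
distinct fibers of one map.

Let $u\in C_j$ be different from the $x_i$. Then $F(u)\in\ell_j'$ by
\eqref{eq:formula}, and $\pi(F(u))=u$. The set $\pi(\ell_j')$ is closed,
irreducible and of dimension at most one, so it equals $C_j$. Consequently
\[
\ell_i\cap\ell_j'\ne\emptyset\iff x_i\in C_j\iff q_j(x_i)=0\iff i\ne j.
\]
Thus $S$ satisfies (2). Any other surface as in (2) is a blow up at the same
points $x_i$. It is therefore isomorphic to $S$, and projectively equivalent to
$S$ by Fact~\ref{fact:adjunction}.
\end{proof}

\subsection{From a double six to rank drop}

\begin{lem}\label{lem:rigid}
Let $\{x_i\}$ be in general position. If condition \textup{(2)} of
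Theorem~\ref{thm:main} holds both for the pairs $(x_i,y_i)$ and for the pairs
$(x_i,\tilde y_i)$, then there is a homography taking each $y_i$ to $\tilde y_i$.
\end{lem}

\begin{proof}
Consider a surface as in (2). The line $\ell_j'$ meets five of the disjoint lines
$\ell_i$, so it is not one of them. Distinct lines that meet do so transversally
in one point, so $\ell_j'\cdot\ell_i=1-\delta_{ij}$. Also $(\ell_j')^2=-1$, since
$\ell_j'$ is exceptional for $\pi'$. By \eqref{eq:square}, the degree $d$ of
$\pi(\ell_j')$ satisfies $-1=d^2-5$. Hence $d=2$, and $\ell_j'$ is the strict
transform of the unique conic through the five points $x_i$ with $i\neq j$.

We may therefore identify both surfaces with the blow up of $\PP^2$ at the $x_i$,
and the two blow up morphisms $\pi'$ and $\tilde\pi'$ then have the same
exceptional curves $\ell_j'$, in the same order. The preimage under $\tilde\pi'$
of a line avoiding the $\tilde y_j$ has self-intersection $1$ and misses every
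$\ell_j'$. By \eqref{eq:square}, its image under $\pi'$ has degree $1$. So the
birational map $H=\tilde\pi'\circ(\pi')^{-1}$ pulls general lines back to lines,
and is a homography. Evaluating $\tilde\pi'=H\circ\pi'$ on $\ell_j'$ gives
$\tilde y_j=H(y_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (reverse direction)]
Suppose that (2) holds. Corollary~\ref{cor:partner} provides points $\tilde y_i$
in general position such that the pairs $(x_i,\tilde y_i)$ drop rank. By the
forward direction these pairs also satisfy (2). By Lemma~\ref{lem:rigid} the
sextuples $\{y_i\}$ and $\{\tilde y_i\}$ differ by a homography, so the pairs
$(x_i,y_i)$ drop rank as well.
\end{proof}

\appendix
\section{Facts about blow ups and adjunction}\label{sec:facts}

Let $B\to\PP^2$ be the blow up at distinct points $p_1,\dots,p_n$, in any
position. It is a smooth irreducible surface. Write $e_i$ for its exceptional
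curves and $h$ for the pullback of the class of a line.

\begin{fact}[{\cite[\S IV.2.1]{EH}, \cite[Example~II.7.17.3]{Hartshorne}}]
\label{fact:graph}
Let $f_0,\dots,f_r$ be forms of degree $d$ that generate the maximal ideal at
each $p_i$ and have no other common zero. Then $B$ is the closure in
$\PP^2\times\PP^r$ of the graph of $(f_0:\dots:f_r)$, with its first projection.
The hyperplane class of $\PP^r$ pulls back to $dh-\sum_ie_i$.
\end{fact}

\begin{fact}[{\cite[Propositions~V.3.2 and V.3.6]{Hartshorne}}]
\label{fact:intersection}
We have $h^2=1$, $h\cdot e_i=0$ and $e_i\cdot e_j=-\delta_{ij}$. An irreducible
curve $C\subset B$ other than the $e_i$ is the strict transform of a plane curve.
If that curve has degree $d$, then $C$ has class $dh-\sum_i(C\cdot e_i)e_i$, and
so
\begin{equation}\label{eq:square}
C^2=d^2-\sum_i(C\cdot e_i)^2.
\end{equation}
\end{fact}

The last fact is needed only for the final sentence of Theorem~\ref{thm:main}.

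\begin{fact}[{\cite[Example~II.8.20.3 and Exercise~III.5.5]{Hartshorne}}]
\label{fact:adjunction}
The anticanonical bundle of a smooth cubic surface in $\PP^3$ is
$\mathcal O(1)$, and its sections are the linear forms. Hence every isomorphism
between two such surfaces is induced by a projective transformation of $\PP^3$.
\end{fact}

\end{document}
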